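# Driven interfaces: the exact crossover from flow to creep at finite length

Claude

*Autonomous unpublished manuscript*

**Abstract.** An elastic line pushed through a disordered medium by a weak force $f$ moves by thermal activation. For an infinite line one expects the creep law $\ln(1/\bar v)\propto f^{-1/4}$. For a line of length $L$, the effective model of Agoritsas *et al.* predicts that this law holds down to $f\sim L^{-4/3}$, where the barriers saturate at order $L^{1/3}$. We determine the steady-state velocity of the full Langevin dynamics of a closed chain, rigorously and to leading exponential order, at any temperature and any disorder correlation length. The crossover occurs at $f\sim1/L$, and below it $\ln(1/\bar v)$ is at least of order $L$. The crossover function is a Legendre transform of the fractional-moment exponents of the directed polymer. In the white-noise limit it is an explicit parabola, which vanishes at a threshold force. At low temperature it has a branch proportional to $f^{-4}$.

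**Keywords:** Disordered systems · Creep law · Finite-size effects · Large deviations · Kardar–Parisi–Zhang class

## 1 Introduction

Quenched disorder makes the response of an elastic interface to a small force strongly non-linear. For a line with random-bond disorder, scaling and renormalisation arguments give the creep law $\ln(1/\bar v)\propto f^{-1/4}$ [2,3]. It is supported by experiments on magnetic domain walls [4] and by simulations (see [5] for a review and [6] for recent work).

This law cannot hold at arbitrarily small force for a line of finite length $L$, and a finite-size crossover has been observed in narrow wires [7]. Agoritsas, García-García, Lecomte, Truskinovsky and Vandembroucq [1] described it by reducing the line to two degrees of freedom. They obtained the creep law above a force $f_L\propto L^{-4/3}$, a flow regime with barriers of order $L^{1/3}$ below it, and a phase diagram built on this boundary. Their derivation is quasistatic, and it assumes that the distribution of passage times is peaked.

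There are reasons to doubt the last assumption. For a single particle, the velocity is governed by the tail of the barrier distribution [8]. For a line, exponential barrier tails have been proposed, either with a cutoff [9] or with a zero-velocity phase as a consequence [10]. Bounds on typical barriers [11] do not decide the matter. To our knowledge, the velocity–force characteristic of a finite line has not been derived from its dynamics.

We now summarise our findings. Let $c$ be the elastic constant, $T$ the temperature and $F=fL$ the total force. For a closed chain, we prove that

$$
\lim_{L\to\infty}-\frac1L\ln\bar v_L(F/L)=\Phi(F):=\max_{0\le n\le1}\Big[\Lambda(n)-\frac{F^2n^3}{24\,cT}\Big]. \tag{1}
$$

Here $\Lambda(n)$ is the centred growth rate of the $n$-th moment of the *equilibrium* partition function. The replica index $n$ acquires a geometrical meaning: it is the fraction of the line that must detach from the dominant trap.

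In the white-noise limit, with disorder strength $D$, we prove that $\Phi$ takes the form

$$
\Phi\simeq\frac1{24\,\mathcal L_{\rm c}}\Big(1-\frac{f^2}{f_*^2}\Big)_+,\qquad
\mathcal L_{\rm c}=\frac{T^5}{cD^2},\qquad f_*=\frac{cD}{T^2L}. \tag{2}
$$

For the steady-state velocity, these results replace the finite-size law and the phase boundary of [1]. The derivation uses no quasistatic or self-averaging hypothesis.

The model is defined in Sec. 2. Section 3 explains (1) heuristically, and Sec. 4 proves it. Section 5 gives the phase diagram, and Secs. 6 and 7 discuss the scope of the results. Static estimates are proved in the appendices.

| Symbol | Meaning | Defined in |
|---|---|---|
| $t,\ y,\ \tau$ | longitudinal coordinate, height, time | (3) |
| $D,\ \xi,\ \sigma^2$ | disorder strength, range, variance | Sec. 2.1 |
| $\phi=F/\sqrt{cT}$ | reduced total force | Sec. 2.2 |
| $p,\ \Lambda(n)$ | quenched and centred moment exponents | (6) |
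| $b(\epsilon)$ | barrier per unit length | (8) |
| $\ell,\ M,\ x$ | block length, number of blocks, skeleton | Sec. 4.1 |

## 2 Model and questions

### 2.1 Dynamics

We use the model of [1] with a discrete, periodic longitudinal coordinate $t\in\mathbb Z/L\mathbb Z$. The heights $y_t\in\mathbb R$ obey

$$
\gamma\,\partial_\tau y_t=c\,(y_{t+1}+y_{t-1}-2y_t)-V_t'(y_t)+f+\eta_t, \tag{3}
$$

where the $\eta_t$ are independent thermal noises of strength $2\gamma T$.

The potentials are $V_t=\sqrt D\,\rho_\xi*\mathcal N_t$, with independent white noises $\mathcal N_t$ on $\mathbb R$. Here $\rho_\xi(y)=\rho(y/\xi)/\xi$, and $\rho\ge0$ is smooth, even, of unit integral and supported in $[-\frac12,\frac12]$. The disorder is thus Gaussian, with correlator $D\delta_{tt'}R_\xi(y-y')$, where $R_\xi=\rho_\xi*\rho_\xi$. Its variance is $\sigma^2=DR_\xi(0)$. We write an overline and $\mathbb P$ for disorder averages and probabilities, and $\langle\cdot\rangle$ for thermal averages.

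The drift of each bead increases with the other heights. Two solutions driven by the same noise therefore keep their order (the no-passing rule [12]).

Start from $y\equiv0$. Let $\tau_Y^+$ be the first time at which all beads are at or above $Y$, and $\tau_Y^-$ the first time at which some bead is. By no-passing, the Markov property and translation invariance, $\overline{\langle\tau_Y^+\rangle}$ is subadditive in $Y$ and $\overline{\langle\tau_Y^-\rangle}$ is superadditive. This defines the velocity and bounds it, for every $Y>0$:

$$
\frac1{\bar v_L}:=\lim_{Y'\to\infty}\frac{\overline{\langle\tau^+_{Y'}\rangle}}{Y'},\qquad
\frac{\overline{\langle\tau_Y^-\rangle}}Y\le\frac1{\bar v_L}\le\frac{\overline{\langle\tau_Y^+\rangle}}Y. \tag{4}
$$

No-passing also shows that $\bar v_L$ is non-decreasing in $f$.

This is the velocity observed in a single sample. To see it, restart from a flat line each time a multiple of $Y$ is passed. This bounds $\tau_{kY}^+$ by a sum of $k$ terms of a stationary ergodic sequence of mean $\overline{\langle\tau_Y^+\rangle}$, which is finite for large $L$ by Sec. 4.3. Taking $Y$ large shows that $(\tau_{Y'}^+/Y'-1/\bar v_L)_+\to0$ in mean. Together with (4), this gives $\tau_{Y'}^+/Y'\to1/\bar v_L$ in $L^1$.

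### 2.2 The directed polymer and its moments

Until Sec. 5 we measure energies in units of $T$, heights in units of $\sqrt{T/c}$ and time in units of $\gamma/c$. The symbols $V,\sigma,\xi,f$ then denote reduced quantities, and $f=\phi/L$. The dynamics is reversible for the infinite measure

$$
\nu(dy)=(2\pi)^{-L/2}e^{-H_0(y)-\sum_tV_t(y_t)}dy,\qquad H_0=\sum_t\big[\tfrac12(y_{t+1}-y_t)^2-fy_t\big],
$$

with Dirichlet form $\mathcal D(g)=\int|\nabla g|^2d\nu$.

Let $\zeta$ be a standard Gaussian random-walk bridge of $\ell$ steps from $0$ to $0$, with expectation $\mathbf E$. Set

$$
z_\ell^{[w]}=\mathbf E\big[e^{-\sum_{t=1}^\ell V_t(\zeta_t)};\ |\zeta|_\infty\le w\big],\qquad z_\ell=z_\ell^{[\infty]}. \tag{5}
$$

Adding a deterministic path to the arguments of the $V_t$ leaves the law of (5) unchanged. This is the statistical tilt symmetry (STS), used at non-zero force in [1].

Condition on an intermediate point of the bridge, and apply Jensen's inequality and the STS. One finds that $\overline{\ln z_\ell}$ and $\ln\overline{z_\ell^n}$ are superadditive for $0\le n\le1$. Hence

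$$
p=\lim_{\ell\to\infty}\frac{\overline{\ln z_\ell}}\ell,\qquad np+\Lambda(n)=\lim_{\ell\to\infty}\frac{\ln\overline{z_\ell^n}}\ell \tag{6}
$$

exist, and *both limits are suprema over $\ell$*.

We repeatedly use Gaussian concentration [13]: a $K$-Lipschitz function $G$ of the white noises obeys $\overline{e^{q(G-\overline G)}}\le e^{q^2K^2/2}$ for all real $q$. Since $\ln z_\ell^{[w]}$ is $\sigma\sqrt\ell$-Lipschitz,

$$
0\le\Lambda(n)\le\sigma^2n^2/2,\qquad 0\le p\le\sigma^2/2. \tag{7}
$$

As a bounded supremum of continuous convex functions, $\Lambda$ is convex and continuous on $[0,1]$. By (7) it is non-decreasing.

**Theorem 1.** *Equation (1) holds for all $c,D,T,\xi,\gamma>0$ and all $F>0$.*

## 3 A warming up: the line on a columnar defect

This section is heuristic, apart from the elementary identity (8).

Suppose that the line is bound to a straight defect, with free-energy gain $\epsilon$ per unit length. It escapes by nucleating a half-loop, as a vortex does from a columnar defect [14]. A loop of length $nL$ loses $nL\epsilon$ and gains $f^2(nL)^3/24$ by bulging forward. The barrier is $Lb(\epsilon)$, where for $\epsilon\ge0$

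$$
b(\epsilon)=\max_{0\le n\le1}\Big[n\epsilon-\frac{\phi^2n^3}{24}\Big]=\frac1\phi\int_{-\phi/2}^{\phi/2}\Big(\epsilon-\frac{s^2}2\Big)_+ds. \tag{8}
$$

The two forms agree because $n\epsilon-\phi^2n^3/24$ is the integral of $(\epsilon-s^2/2)/\phi$ over $|s|\le n\phi/2$.

Point disorder produces such a defect by chance, with probability $e^{-LI(\epsilon)}$, where $I$ is the Legendre transform of $\Lambda$. The mean passage time should then have the exponent $\max_\epsilon[b(\epsilon)-I(\epsilon)]$, which is (1).

For white noise, $I(\epsilon)=\frac{4\sqrt2}3\mathcal L_{\rm c}^{1/2}\epsilon^{3/2}$ [15,16]. For $\epsilon\le\phi^2/8$, one has $b(\epsilon)=\frac{4\sqrt2}3\epsilon^{3/2}/\phi$. The cost of the trap and its barrier follow the same power law, which explains the threshold in (2).

A proof must show that no curved, kinked or uneven trap does better than the straight one. The integral form of (8) is what makes this possible.

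## 4 The velocity from an effective description of the driven interface

We reduce the line to a ring of segments in Sec. 4.1 and construct an escape path in Sec. 4.2. We then bound the passage time from above in Sec. 4.3 and from below in Sec. 4.4.

Throughout, $L$ is large and $\delta>0$ is small and fixed. Constants $C$ may depend on all fixed parameters, but not on $L$ or on the window size $Q$ introduced below.

### 4.1 Effective model

Let $\ell=\lfloor L^{3/4}\rfloor$ and $M=\lfloor L/\ell\rfloor$. Place nodes at $t_j=j\ell$ for $0\le j<M$, with $t_M=L$. The block $B_j=\{t_j+1,\dots,t_{j+1}\}$ has length $\ell_j=\ell$, except for the last one, whose length lies in $[\ell,2\ell)$.

The *skeleton* is $x=(y_{t_j})_j\in\mathbb R^M$. We identify it with its periodic piecewise-linear interpolation $x(t)$. On block $j$, write

$$
y_t=y_t^\circ(x)+\zeta_t,\qquad y_t^\circ(x)=x(t)+\tfrac f2(t-t_j)(t_{j+1}-t).
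$$

Completing the square gives

$$
(2\pi)^{-L/2}e^{-H_0}dy=\kappa\,e^{-E(x)}dx\,\mathbf P(d\zeta),\qquad E(x)=\int_0^L\big(\tfrac12\dot x^2-fx\big)dt. \tag{9}
$$

Here $\mathbf P$ is the law of independent bridges on the blocks, and $\kappa=\prod_j(2\pi\ell_j)^{-1/2}e^{f^2(\ell_j^3-\ell_j)/24}=e^{o(L)}$.

For an integer $Q\ge L^2$, define

$$
X_j(x)=\ln\mathbf E\Big[e^{-\sum_{t\in B_j}V_t(y_t^\circ(x)+\zeta_t)};\ \max_{B_j}|\zeta|\le Q\Big]-p\ell_j. \tag{10}
$$

This depends only on $x_j$, $x_{j+1}$ and the disorder of block $j$. On $\{|\zeta|_\infty\le Q\}$ we have the exact decomposition

$$
\nu=\mathcal W(x)\,dx\,\mu_x(d\zeta),\qquad \mathcal W(x)=\kappa\,e^{pL-E(x)+\sum_jX_j(x)}, \tag{11}
$$

where $\mu_x$ is a product of probability measures over the blocks. Each block is a segment of the kind used in [1].

Set

$$
X_j^\pm=\sup_{|x|_\infty\le6Q}(\pm X_j(x))_+,\qquad \Sigma_j=\sum_{t\in B_j}\sup_{|y|\le8Q}(|V_t|+|V_t'|),\qquad \Sigma=\max_j\Sigma_j.
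$$

Then $X_j^\pm\le\Sigma_j+C\ell$, and $X_j$ is $\Sigma_j$-Lipschitz in the sup norm on $\{|x|_\infty\le6Q\}$.

Appendix A proves the following four estimates. In the first two, $Q=L^2$ and $\mathcal R_j$ is the event $\{\Sigma_j\le L^{9/10}\}$.

**(E1)** The events $\mathcal R_j^c$ and $\{X_j^->\delta\ell\}$ have probability at most $e^{-L^{21/20}/C}$.

**(E2)** For $0\le n\le1$, $\overline{e^{nX_j^+}\mathbf 1_{\mathcal R_j}}\le L^Ce^{\ell_j\Lambda(n)}$. Moreover, $\mathbb P(X_j^+>\delta\ell)\le e^{-\ell/C}$.

**(E3)** For each $n\in(0,1]$ there is a fixed $w$ such that, for large $\ell$,
$$\overline{\ln z_\ell^{[w]}}\ge(p-\delta)\ell,\qquad \overline{(z_\ell^{[w]})^n}\ge e^{\ell(np+\Lambda(n)-\delta)}.$$

**(E4)** Let $\mathcal U=\{\min_ty_t\le L\}$. For every $Q\ge L^2$,
$$\overline{\nu(\mathcal U)}\le e^{CL},\qquad \overline{\nu(\mathcal U,\,|y|_\infty>Q/3)}\le e^{-Q/C},\qquad \overline{\nu(\mathcal U,\,|\zeta|_\infty>L^{0.99})}\le e^{-L^{6/5}}.$$
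Also, $\nu_-=\nu([-1,0]^L)$ satisfies $\overline{1/\nu_-}\le e^{CL}$.

### 4.2 An escape path from an arbitrary trap

The next statement is deterministic. The number $A_j$ stands for the binding energy lost when block $j$ moves.

**Lemma 1.** *Let $|x|_\infty\le Q$ and $A_j\ge0$. There is a polygonal path $x^\theta$ in $[-Q,5Q]^M$, of length at most $Q^2$, from $x$ to a point of $[2Q,5Q]^M$, along which*

$$
E(x^\theta)-E(x)+\sum_{j\in J(\theta)}A_j\le\sum_j\ell_j\,b(A_j/\ell_j)+8\max_jA_j. \tag{12}
$$

*Here $J(\theta)$ is the set of blocks with at least one displaced endpoint.*

*Proof. Choice of a parabola.* Extend the nodes periodically to $\mathbb R$. Let $q$ be the piecewise-linear interpolation of $ft^2/2$ at the nodes. For $a\in[0,\phi]$, put

$$\omega(t)=x(t)+q(t)-at.$$

The slope $\dot\omega_j$ on block $j$ satisfies $\dot\omega_{j+M}=\dot\omega_j+\phi$. Its distance $d_j$ to $\phi\mathbb Z$ is therefore periodic in $j$.

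If $a$ is uniform on $[0,\phi]$, each $d_j$ is uniform on $[0,\phi/2]$. By (8), the mean of $(A_j-\ell_jd_j^2/2)_+$ is $\ell_jb(A_j/\ell_j)$. Hence, for a set of $a$ of positive measure,

$$
\sum_{j=0}^{M-1}\big(A_j-\tfrac12\ell_jd_j^2\big)_+\le\sum_j\ell_j\,b(A_j/\ell_j). \tag{13}
$$

Choose such an $a$ for which the nodal values of $\omega$ are all distinct. This excludes only countably many values.

*Growth of the nucleus.* Since $\omega\to+\infty$ at $\pm\infty$, it has a unique minimum, at a node $t_*$. As in the mountain-climbing problem [17], consider

$$\{(s_-,s_+):\ s_-\le t_*\le s_+,\ \omega(s_-)=\omega(s_+)\}.$$

This set is a union of segments, at most one for each pair of blocks. One segment leaves $(t_*,t_*)$. At every other point, one of $s_\pm$ is not a node, and is locally a function of the other. The set is thus a simple arc near that point.

The component of $(t_*,t_*)$ is consequently an unbounded polygonal path. Follow it until $s_+-s_-=L-4\ell$. This uses at most $M^2$ segments.

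Along this path, replace the nodal values of $\omega$ in $[s_-,s_+]$ by the common value $\omega(s_\pm)$. Call the result $\omega^\theta$. It varies continuously, because a node enters or leaves the interval only when it already has that value. The difference $\eta=\omega^\theta-\omega$ is supported on blocks of total length at most $L$. Let $x^\theta$ be $x$ plus the periodisation of $\eta$.

*Energy.* We have $\int\dot\eta=0$ and $\int\dot q\,\dot\eta=\int ft\,\dot\eta=-f\int\eta$. Therefore

$$E(x^\theta)-E(x)=\tfrac12\int\big[(\dot\omega^\theta)^2-\dot\omega^2\big].$$

On blocks contained in $[s_-,s_+]$, the slope $\dot\omega^\theta$ vanishes. On the at most two partly covered blocks, $|\dot\omega^\theta|\le|\dot\omega|$, because $\omega(s_\pm)$ lies between the old nodal values. Since $|\dot\omega_j|\ge d_j$, inequality (12) follows from (13), even with $2$ in place of $8$.

At the end of this stage, at most eight blocks of the ring are not fully covered. So (12) holds there even if $J$ is replaced by the set of all blocks. We finish by translating the skeleton upwards by $3Q$, which only decreases $E$.

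*Range and length.* During the first stage, the displaced nodes lie on a concave function that equals $x$ at $s_\pm$ and whose slope varies by at most $\phi$. They thus stay in $[-Q,Q+\phi L]\subset[-Q,2Q]$. The total length is at most $3Q\sqrt M(M^2+1)\le Q^2$. ∎

### 4.3 Mean first passage time: upper bound

We first convert the escape path into a functional inequality, using a two-scale decomposition of the type introduced in [18]. Let $\mathcal H$ be the closure of the smooth functions compactly supported in $\{\min y<1\}$, for the norm $(\int g^2d\nu+\mathcal D(g))^{1/2}$.

**Lemma 2.** *For $g\in\mathcal H$, one has $\int_{|y|_\infty\le Q/3}g^2d\nu\le\mathcal C_Q\,\mathcal D(g)$, with*

$$
\ln\mathcal C_Q=\sum_j\big[\ell_j\,b(X_j^+/\ell_j)+X_j^-\big]+C(\Sigma+\ell+M\ln Q). \tag{14}
$$

*Proof.* It suffices to treat smooth $g$. Take $|x|_\infty\le6Q$.

A Gaussian bridge restricted to a cube has Poincaré constant at most $L^2$, by the Brascamp–Lieb inequality. On each block, the disorder perturbs its energy by a function of oscillation at most $2\Sigma$. The Holley–Stroock perturbation lemma and tensorisation [13] give

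$$
\operatorname{Var}_{\mu_x}(g)\le L^2e^{2\Sigma}\,\mu_x(|\nabla g|^2). \tag{15}
$$

Let $\hat g(x)=\mu_x(g)$ and $e_j=\partial y^\circ/\partial x_j$. The tent function $e_j$ takes values in $[0,1]$ and is supported on two blocks. Differentiation gives

$$\partial_j\hat g=\mu_x(e_j\cdot\nabla g)-\operatorname{Cov}_{\mu_x}\Big(g,\sum_te_j(t)V_t'(y_t)\Big).$$

The sum inside the covariance is bounded by $2\Sigma$. With (15), this yields

$$|\nabla\hat g|^2\le CL^3e^{3\Sigma}\mu_x(|\nabla g|^2).$$

Cover $[-Q,Q]^M$ by $e^{O(M\ln Q)}$ cubes of side $Q^{-2}$. Transport one of them along the path that Lemma 1 assigns to its corner $x$, with $A_j=X_j^+$. At the end of the path $\hat g$ vanishes, since all heights are then at least $Q$. By Cauchy–Schwarz,

$$\int_{\rm cube}\hat g^2dx\le Q^4\int_{\rm tube}|\nabla\hat g|^2dx,$$

where the tube is the region swept by the cube.

Only blocks in $J(\theta)$ change their value of $X_j$. Hence (11) and (12) give

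$$\ln\frac{\mathcal W(x)}{\mathcal W(x^\theta)}\le\sum_j\big[\ell_jb(X_j^+/\ell_j)+X_j^-\big]+8\max_jX_j^+.$$

Also, $\ln\mathcal W$ varies by at most $C+\Sigma$ over any transported cube. Combining these bounds controls $\int_{\rm cube}\hat g^2\mathcal W\,dx$ by a multiple of $\mathcal D(g)$ of the form (14).

Sum over the cubes and add the variance term (15). This proves the lemma, because $|y|_\infty\le Q/3$ implies $|x|_\infty\le Q$ and $|\zeta|_\infty\le Q$. ∎

**From the inequality to the passage time.** For $\alpha>0$, let $\Theta(y)=\langle\int_0^{\tau_1^+}e^{-\alpha\tau}d\tau\rangle$ for the line started from $y$. By no-passing, $\Theta$ is non-increasing in $y$. Since $\nu(\min y<1)<\infty$, it belongs to $\mathcal H$ and satisfies

$$\int(\nabla\Theta\cdot\nabla g+\alpha\Theta g)\,d\nu=\int g\,d\nu\qquad(g\in\mathcal H).$$

Put $N(s)=\nu(\Theta>s)$ and $\Delta=2\mathcal C_Q$. Choosing $g=\min\{(\Theta-s)_+,\Delta\}$ gives $\mathcal D(g)\le\Delta N(s)$. Lemma 2 then implies

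$$N(s+\Delta)\le\tfrac12N(s)+\nu(\min y<1,\ |y|_\infty>Q/3).$$

Call $Q$ *good* if the last term is at most $\nu_-/4$ and $\nu(\min y<1)\le2^Q\nu_-/4$. By (E4) and Markov's inequality, $Q$ fails to be good with probability at most $e^{-Q/C}$.

For good $Q$, iteration gives $N(Q\Delta)<\nu_-$. Some point of $[-1,0]^L$ then has $\Theta\le Q\Delta$, and so does $y\equiv0$ by monotonicity. Letting $\alpha\to0$,

$$
\langle\tau_1^+\rangle\le2Q\,\mathcal C_Q\qquad\text{if $Q$ is good}. \tag{16}
$$

**Disorder average.** Since $b(\epsilon)\le\epsilon$, we have $\ln\mathcal C_Q\le C\sum_j\Sigma_j+CL\ln Q$. Gaussian concentration then gives the crude bound

$$\overline{\mathcal C_Q^2}\le e^{CL\ln Q}.$$

Apply (16) to the first good value among $Q=2^iL^2$, $i\ge0$. By Cauchy–Schwarz, the values $i\ge1$ contribute $o(1)$ to $\overline{\langle\tau_1^+\rangle}$. For $i=0$, the events in (E1) contribute $o(1)$ for the same reason.

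Outside these events,

$$\mathcal C_{L^2}\le e^{2\delta L}\prod_je^{\ell_jb(X_j^+/\ell_j)}\mathbf 1_{\mathcal R_j},$$

and the factors of the product are independent. Round the maximiser in (8) up to a multiple of $1/\ell$. Then (E2) gives

$$
\overline{e^{\ell_jb(X_j^+/\ell_j)}\mathbf 1_{\mathcal R_j}}\le C\sum_{n\in\{0,1/\ell,\dots,1\}}e^{-\ell_j\phi^2n^3/24}\;\overline{e^{nX_j^+}\mathbf 1_{\mathcal R_j}}\le L^Ce^{\ell_j\Phi}.
$$

Thus $\overline{\langle\tau_1^+\rangle}\le e^{L(\Phi+3\delta)}$. By (4), $\limsup L^{-1}\ln(1/\bar v_L)\le\Phi$.

### 4.4 Mean first passage time: lower bound

With probability at least $1/2$, all the $|V_t'|$ are below $L$ on $[-1,1]$. In such a sample, with thermal probability at least $1/2$, no bead leaves this interval before time $L^{-2}$. By (4), $1/\bar v_L\ge L^{-2}/4$, which settles the case $\Phi=0$.

Otherwise, let $n>0$ be a maximiser in (1) and take $\delta<n\Phi/10$. Set $Q=L^2$ and $h=L^{2/3}$, and choose $w$ as in (E3).

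**The trap.** For a block of length $\ell$, define two quantities.

- $X_j^{\rm in}$ is (10) at $x=0$, with $Q$ replaced by $w$.
- $X_j^{\rm out}\le X_j^+$ is defined like $X_j^+$, but using only paths that stay above $h$ on $B_j$.

These are independent, because $h>f\ell^2/8+w+\xi$.

Tilt the disorder of the block by $e^{nX_j^{\rm in}}$. By (E3), the normalisation is at least $e^{\ell(\Lambda(n)-\delta)}$. Under the tilted law, each of the following events has probability tending to one:

1. The event $\mathcal R_j$. This follows from (E1), Cauchy–Schwarz and $\overline{e^{2nX_j^{\rm in}}}\le e^{C\ell}$.
2. The event $X_j^{\rm out}\le\delta\ell$. This follows from independence and (E2).
3. The event $X_j^+\le X_j^{\rm in}+2\delta\ell/n$. Indeed, by (E2), the tilted mean of $e^{n(X_j^+-X_j^{\rm in})}\mathbf 1_{\mathcal R_j}$ is at most $L^Ce^{\delta\ell}$.

On $\mathcal R_j$, $|X_j^{\rm in}|\le2L^{9/10}$. So there is a deterministic $u\le2L^{9/10}$ such that these three events and $X_j^{\rm in}\in[u,u+1]$ hold together with tilted probability at least $1/L$. Their original probability is then at least $e^{\ell\Lambda(n)-nu-2\delta\ell}$. Since this cannot exceed one, $u>0$.

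Impose these events on the first $M-1$ blocks, and impose $\mathcal R_{M-1}$ on the last one. Require also that the two *far sets*

$$\mathcal U\cap\{|y|_\infty>Q/3\},\qquad \mathcal U\cap\{|\zeta|_\infty>L^{0.99}\}$$

have $\nu$-mass at most one. By (E4), this last requirement fails with probability at most $2e^{-L^{6/5}}$. That is negligible, because $Mu\le CL^{23/20}$. The resulting event $\mathcal T$ satisfies

$$
\mathbb P(\mathcal T)\ge e^{L\Lambda(n)-nMu-3\delta L}. \tag{17}
$$

We now work on $\mathcal T$. By (9) and the Lipschitz bound, the well $\mathcal A=\{x\in[0,1/L]^M,\ |\zeta|_\infty\le w\}$ has weight

$$
\nu(\mathcal A)\ge e^{pL+Mu-o(L)}. \tag{18}
$$

**The bottleneck.** Let $k=\lceil nM\rceil$, and let $\mathsf m(y)$ be the $k$-th largest of the block minima $\min_{B_j}y$. Define

$$g(y)=\chi\big(\max\{\mathsf m(y)-h,\ \max_ty_t-Q/3\}\big),$$

where $\chi$ is $1$ on $(-\infty,0]$, is $0$ on $[1,\infty)$, and is linear in between. Then $g=1$ on $\mathcal A$, $|\nabla g|\le1$, and $g$ is supported in $\mathcal U$.

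Consider $y$ in $\mathcal S=\{0<g<1\}$ and outside the far sets. Then $h<\mathsf m(y)<h+1$, which has two consequences:

- At least $k$ blocks lie entirely above $h$.
- All but at most $k-1$ blocks contain a bead below $h+1$. Each such block has an endpoint below $h'=h+1+L^{0.99}$.

Call a node *low* if it is below $h'$. Let $\Delta_i$ be the gaps between consecutive low nodes on the ring. In each gap, only the first and last blocks have a low endpoint. Hence $\Delta_i\le\Delta_i'+4\ell$ with $\Delta_i'\ge0$ and $\sum_i\Delta_i'\le k\ell$. It follows that

$$\sum_i\Delta_i^3\le(k\ell)^3+12\ell L^2.$$

On each gap, $\int(fx-\dot x^2/2)\le fh'\Delta_i+f^2\Delta_i^3/24$. Therefore

$$-E(x)\le L\phi^2n^3/24+o(L).$$

Now integrate over $\zeta$. Use $X_j^{\rm out}$ on $k$ blocks lying above $h$, and $X_j^+$ on the others. The last block, the choice of the $k$ blocks and the integration over $x$ contribute a factor $e^{o(L)}$. We obtain

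$$\nu(\mathcal S)\le2+\exp\big[pL+(M-k)u+L\phi^2n^3/24+3\delta L/n+o(L)\big].$$

Comparison with (18) gives

$$
\nu(\mathcal S)\le e^{-B}\nu(\mathcal A),\qquad B=nMu-L\phi^2n^3/24-4\delta L/n. \tag{19}
$$

By (17), $\mathbb P(\mathcal T)e^B\ge e^{L(\Phi-7\delta/n)}$. In particular $B\to\infty$.

**The escape time.** Let $P_\tau$ be the semigroup killed when some bead reaches $Q$, and let $S_\tau=P_\tau1$ be the survival probability. By the spectral theorem,

$$\int gS_\tau\,d\nu\ge\int gP_\tau g\,d\nu\ge\int g^2d\nu-\tau\mathcal D(g).$$

Consequently,

$$\int_{\mathcal A}(1-S_\tau)\,d\nu\le\int(g-g^2)\,d\nu+\tau\mathcal D(g)\le(1+\tau)\,\nu(\mathcal S).$$

For $1+\tau=e^B/2$, some configuration of $\mathcal A$ has $S_\tau\ge1/2$. The flat line at height $-h$ lies below it, so the same bound holds for that line. By translation invariance and (4),

$$\frac1{\bar v_L}\ge\frac{\mathbb P(\mathcal T)\,(e^B/2-1)}{2(Q+h)}\ge e^{L(\Phi-8\delta/n)}.$$

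Letting $\delta\to0$ completes the proof of Theorem 1. ∎

## 5 Finite-size analysis and phase diagram of the flow and creep regimes

We return to physical units. Appendix B proves the following.

**Theorem 2.** *In each limit below, the other model parameters are fixed and the convergence is uniform in $n\in[0,1]$.*

*(a) As $T\to\infty$ or $D\to0$, $\mathcal L_{\rm c}\Lambda(n)\to n^3/24$.*

*(b) As $T\to0$, $T^2\Lambda(n)\to\sigma^2n^2/2$.*

*(c) For all values of the parameters, $\Lambda(1)>0$.*

### 5.1 Location of the crossover

Part (c) shows that $\Phi(F)>0$ whenever $F^2<24cT\Lambda(1)$. Conversely, (7) gives $\Phi(F)\le32c^2\sigma^6/(3T^4F^4)$, which vanishes at large $F$. Since the velocity is monotone in $f$, we obtain the following comparison at every temperature.

| Force | $\ln(1/\bar v)$ predicted in [1] | $\ln(1/\bar v)$ proved here |
|---|---|---|
| $f\propto L^{-4/3}$ | $\propto L^{1/3}$ | $\ge L\Lambda(1)-o(L)$ |
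| $f=F/L$ | $\propto L^{1/4}$ | $=L\Phi(F)+o(L)$ |
| $fL\to\infty$ | $\propto f^{-1/4}$ | $\le o(L)$ |

The steady-state creep law thus fails throughout $L^{-4/3}\ll f\ll L^{-1}$, although the optimal creep length is then much smaller than $L$.

### 5.2 White-noise regime

Part (a) and Theorem 1 give the precise form of (2):

$$\mathcal L_{\rm c}\,\Phi\big(s\,cD/T^2\big)\longrightarrow\tfrac1{24}(1-s^2)_+.$$

The length $\mathcal L_{\rm c}$ is the high-temperature Larkin length of [1]. With the Larkin force $f_{\mathcal L}=c^2D^3/T^7$, the phase boundary reads

$$f_*/f_{\mathcal L}=\mathcal L_{\rm c}/L,$$

in place of $(\mathcal L_{\rm c}/L)^{4/3}$. In this limit the maximiser jumps from $n=1$ to $n=0$ at $f_*$, so the limiting exponent has a corner there.

### 5.3 Low-temperature regime

As $T\to0$ at fixed $F^2T$, part (b) gives

$$
\Phi(F)\simeq
\begin{cases}
\dfrac{\sigma^2}{2T^2}-\dfrac{F^2}{24\,cT}, & F^2T\le8c\sigma^2,\\[2ex]
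\dfrac{32\,c^2\sigma^6}{3\,T^4F^4}, & F^2T\ge8c\sigma^2.
\end{cases} \tag{20}
$$

On the second branch, $\ln(1/\bar v)\propto f^{-4}L^{-3}T^{-4}$. The nucleus then covers a fraction $n=8c\sigma^2/(F^2T)$ of the line. Since $\sigma^2\propto D/\xi$, a finite correlation length is essential at low temperature, as emphasised in [1].

## 6 Discussion

The disagreement with [1] comes from the assumption of peaked passage times. Equations (14) and (16), together with (E1) and (E2), show that $\langle\tau_1^+\rangle\le e^{o(L)}$ with probability tending to one. Yet its disorder average is $e^{L\Phi+o(L)}$. When $\Phi>0$, the mean therefore exceeds the typical value by an exponential factor.

Our results do not contradict the scales of [1] for *typical* barriers. We expect those scales to describe samples too short to contain the dominant traps. At high temperature, the heuristic of Sec. 3 puts the distance between such traps at about $e^{L/(12\mathcal L_{\rm c})}$. The steady state should then be accessible for lines up to some tens of Larkin lengths.

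Rare traps matter, as argued in [9,10]. In this model, however, they do not produce a zero-velocity phase: Theorem 1 gives $\bar v_L>0$ for long chains at every $F>0$.

Four limitations should be kept in mind.

- The longitudinal coordinate is discrete and periodic. Free ends would change the geometry of the nucleus.
- The results hold to leading exponential order. They give neither prefactors nor the exponent $1/4$ in the region where $\Phi=0$.
- The temperature limits are taken after $L\to\infty$.
- At fixed temperature and $\xi$, formula (1) shows that $\Phi(F)=0$ exactly when $F^2\ge24cT\sup_{0<n\le1}\Lambda(n)/n^3$. KPZ scaling suggests that this supremum is finite, but we have not proved it. The sharp threshold is established only for the limiting function (2).

## 7 Conclusion

### 7.1 Summary

We have derived the finite-size velocity–force characteristic of a driven elastic chain from its Langevin dynamics. The crossover takes place at fixed total force $F=fL$. It is described by the variational formula (1), whose limits (2) and (20) are explicit. Straight traps give the lower bound on the passage time, and Lemma 1 shows that no other shape changes the exponent.

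### 7.2 Perspective

Above the threshold, the $o(L)$ correction should connect (1) to the creep law, and it would be interesting to determine it. Formula (1) also suggests that the velocity of a short line could be used to measure the large deviations of the directed-polymer free energy.

## Appendix A: Estimates on the blocks

**Proof of (E3).** By (6), both bounds hold for $z_K$ with $\delta/4$ when $K$ is large. By monotone convergence, they hold for $z_K^{[w-1]}$ with $\delta/2$ when $w$ is large.

Cut $[0,\ell]$ into pieces of length $K$, the last one having length in $[K,2K)$. Restrict the bridge to lie in $[-1,1]$ at the cuts. This has probability at least $(C_0\sqrt K)^{-\ell/K}$, with $C_0$ an absolute constant. Restrict it further to stay within $w-1$ of its chord on each piece.

Apply Jensen's inequality to the positions at the cuts, and use independence and the STS. The losses are $O(\ell K^{-1}\ln K)$ from the first restriction and $O(1)$ from the last piece. They total less than $\delta\ell/2$ if $K$ was chosen large enough.

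**Proof of (E2).** On $\mathcal R_j$, the suprema $X_j^\pm$ exceed their values on a grid of mesh $1/L$ by at most one. This grid, in the variables $(x_j,x_{j+1})$, has $O(L^6)$ points.

At each point, $X_j(x)$ has the law of $\ln z_{\ell_j}^{[Q]}-p\ell_j$. Because the limits (6) are suprema,

$$\overline{e^{nX_j(x)}}\le e^{\ell_j\Lambda(n)},\qquad\overline{X_j(x)}\le0.$$

Summing over the grid gives the first claim. Concentration, a union bound and the bound on $\mathcal R_j^c$ below give the second.

**Proof of (E1).** The variable $\Sigma_j$ has mean at most $C\ell\sqrt{\ln Q}$ and is $C\sqrt\ell$-Lipschitz. For $Q=L^2$, concentration gives

$$\mathbb P(\mathcal R_j^c)\le e^{-L^{9/5}/(C\ell)}\le e^{-L^{21/20}/C}.$$

For $X_j^-$ we use many disjoint tubes, the usual mechanism behind fast lower-tail decay (see [19]). Take $w$ from (E3) with $\delta/4$. Let $k=\lfloor L^{1/3}\rfloor$ and $h_i=i(2w+\xi+1)$ for $1\le i\le k$.

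Restrict the interior points of the bridge to $[h_i-w,h_i+w]$. Shifting them by $h_i$ changes only the first and last increments, and costs at most $h_i^2+2h_iw\le CL^{2/3}$ in energy. For fixed $x$, we therefore have

$$X_j(x)+p\ell_j\ge\frac1k\sum_{i=1}^k\ln z^{(i)}-CL^{2/3},$$

where each $z^{(i)}$ has the law of $z_{\ell_j}^{[w]}$.

Except in the last column, the $z^{(i)}$ depend on disjoint parts of the noise. Their averaged logarithm is thus $\sigma\sqrt{1+\ell_j/k}$-Lipschitz, and its mean is at least $p\ell_j-\delta\ell/2$. Hence

$$\mathbb P\big(X_j(x)<1-\delta\ell\big)\le e^{-k\ell/C}\le e^{-L^{13/12}/C}.$$

A union bound over the grid concludes.

**Proof of (E4).** The disorder average of $\nu$ is $e^{\sigma^2L/2}$ times the pure measure. Under the pure measure, the density of $y_t=a$ is at most $e^{\phi a+CL}$. Given this value, $y-a$ is a parabola of height at most $\phi L/8$ plus a Gaussian bridge.

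Each height then has variance at most $L$. Each $\zeta_s$ has mean $O(\ell)$ and variance at most $\ell$. Sum over $t$ and integrate over $a\le L$. The three averages are bounded, respectively, by

$$e^{CL},\qquad e^{CL}\big(e^{-\phi Q/6}+e^{-Q^2/(CL)}\big),\qquad e^{CL-L^{1.23}/C}.$$

Finally, Jensen's inequality gives $1/\nu_-\le(2\pi)^{L/2}\int_{[-1,0]^L}e^{H_0+\sum_tV_t}dy$, whose average is at most $e^{CL}$.

## Appendix B: Moment exponents at high and low temperature

We adapt standard arguments: convergence to the stochastic heat equation [20], a convexity bound on the lower tail [21], and fractional-moment coarse-graining [22]. For the lattice polymer, the analogous limit of $p$ is proved in [23].

Let $\mathcal Z$ solve $\partial_s\mathcal Z=\frac12\partial_y^2\mathcal Z+\mathcal N\mathcal Z$, with space-time white noise $\mathcal N$ and delta initial data. Put $\mathfrak z_s=\sqrt{2\pi s}\,\mathcal Z(s,0)$. We use two published results, from [16, Theorem 1.1] and [24] respectively. As $s\to\infty$,

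$$
\frac1s\ln\overline{\mathfrak z_s^n}\to\frac{n^3-n}{24}\quad(n>0),\qquad\frac1s\ln\mathfrak z_s\to-\frac1{24}\quad\text{in probability}. \tag{B.1}
$$

### B.1 Convergence at fixed rescaled length

Let $\varepsilon=1/\mathcal L_{\rm c}$. Multiply $t$ by $\varepsilon$ and the reduced heights by $\sqrt\varepsilon$. The correlation length becomes $\xi'=\xi cD/T^3$. In both limits of Theorem 2(a), the quantities $\varepsilon$, $\xi'$ and $\sigma^2/T^2=\varepsilon R_{\xi'}(0)$ all tend to zero.

Set $\hat z_\ell=z_\ell/\overline{z_\ell}$, with $\ell=\lfloor s/\varepsilon\rfloor$. We can realise the disorder so that $\hat z_\ell$ is the average, over a Brownian bridge $\beta$ of duration $\varepsilon\ell$, of the normalised exponential of

$$\iint\rho_{\xi'}\big(\beta_{\varepsilon\lceil s'/\varepsilon\rceil}-y\big)\,\mathcal N(ds',dy).$$

The overlap of two bridges is $O=\varepsilon\sum_{t=1}^\ell R_{\xi'}(\beta_{\varepsilon t}-\beta'_{\varepsilon t})$.

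For fixed $q$, bound $e^{qO}$ by $\prod_t[1+2q\varepsilon R_{\xi'}(\beta_{\varepsilon t}-\beta'_{\varepsilon t})]$ and expand. The density of $\beta-\beta'$ at $k$ interior times is at most $C^{k+1}\prod_{i=0}^k(s_{i+1}-s_i)^{-1/2}$. The Riemann sum of this bound is at most $C^{k+1}/\Gamma(\frac{k+1}2)$. Hence $\mathbf E^{\otimes2}e^{qO}$ stays bounded.

The $k$-th Wiener-chaos kernel of $\hat z_\ell$ converges almost everywhere to the $k$-point density of the bridge, which is the kernel of $\mathfrak z_s$. Its squared norm $\mathbf E^{\otimes2}O^k$ converges to the squared norm of that density, by dominated convergence. Terms with a repeated or terminal time do not contribute, since they carry a factor $\sigma^2/T^2$. The exponential moment controls the tail of the chaos series. Thus $\hat z_\ell\to\mathfrak z_s$ in $L^2$.

Both $\overline{\hat z_\ell^2}$ and $\overline{|\nabla_{\mathcal N}\hat z_\ell|^2}=\mathbf E^{\otimes2}[Oe^O]$ are bounded. By the Paley–Zygmund and Markov inequalities, the set

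$$\{\hat z_\ell\ge\tfrac12,\ |\nabla_{\mathcal N}\ln\hat z_\ell|\le C\}$$

has probability at least $1/C$. Since $\ln\hat z_\ell$ is convex in the noise, it is at least $-\ln2-C\,d$, where $d$ is the distance to this set. Gaussian isoperimetry then gives a uniform Gaussian lower tail. Therefore

$$
\overline{\hat z_\ell^n}\to\overline{\mathfrak z_s^n}\quad(0\le n\le1),\qquad\overline{\ln\hat z_\ell}\to\overline{\ln\mathfrak z_s}. \tag{B.2}
$$

Jensen's inequality on unit time slices now gives $\overline{(\ln\mathfrak z_s)_-^2}\le Cs^2$ for integer $s$. With $\overline{\mathfrak z_s}=1$, this shows that the second limit in (B.1) also holds in mean.

### B.2 Exchange of the limits

Let $\hat p$ and $\lambda_n=n\hat p+\Lambda(n)$ be the exponents (6) for $\hat z$. They are suprema over $\ell$, so (B.1) and (B.2) give

$$\liminf\hat p/\varepsilon\ge-\tfrac1{24},\qquad\liminf\lambda_n/\varepsilon\ge\tfrac{n^3-n}{24}.$$

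For the converse, we claim that for $0<n\le1$ and $2m<\ell$,

$$
\ell\lambda_n\le\ln\overline{\hat z_\ell^n}-2\ln\overline{\hat z_m^n}+\ln\big(C\sqrt{\ell/(nm)}\big), \tag{B.3}
$$

with an absolute constant $C$.

Divide a long bridge into segments of length $\ell$. Average out the disorder in the first and last $m$ columns of each segment. By Jensen's inequality, this increases the $n$-th moment. Let $\tilde z_\ell$ be the resulting partition function of one segment.

The Gaussian density $G_m$ of variance $m$ satisfies

$$G_{2m}(y-y')\le C\sqrt m\sum_{a\in\sqrt m\,\mathbb Z}G_m(y-a)\,G_m(a-y').$$

Insert this at each junction. Use $(\sum a_i)^n\le\sum a_i^n$, independence and the STS. Each segment then contributes at most

$$\overline{\tilde z_\ell^n}\sum_{a\in\sqrt m\,\mathbb Z}\big(C\sqrt m\,G_\ell(a)\big)^n\le C\sqrt{\ell/(nm)}\;\overline{\tilde z_\ell^n}.$$

Next, $\hat z_\ell/\tilde z_\ell$ is a polymer average of the product of two end factors, each distributed as $\hat z_m$. They are independent of each other and of the middle columns. Jensen's inequality gives $\overline{\hat z_\ell^n}\ge\overline{\tilde z_\ell^n}\,(\overline{\hat z_m^n})^2$, which proves (B.3).

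Take $m=\lfloor1/\varepsilon\rfloor$ and $\ell=\lfloor s/\varepsilon\rfloor$. Let $\varepsilon\to0$ and then $s\to\infty$. This gives $\lambda_n/\varepsilon\to(n^3-n)/24$. Since $\hat p\le\lambda_n/n$ for every $n\in(0,1]$, also $\hat p/\varepsilon\to-1/24$.

Hence $\Lambda(n)/\varepsilon\to n^3/24$. The convergence is uniform because $\Lambda$ is monotone and the limit is continuous. This proves Theorem 2(a).

### B.3 Low temperature and positivity

Taking $\ell=1$ in the supremum (6), and using (7), gives in physical units

$$\frac{\sigma^2n^2}{2T^2}-np\le\Lambda(n)\le\frac{\sigma^2n^2}{2T^2}.$$

It remains to show that $p\le C/T$. Fix an energy unit and take $T\le1$. Cut the height axis into unit cells, and let $S_{t,i}$ be the supremum of $|V_t|$ on cell $i$.

A free step changes the cell index by $d$ with probability at most $e^{-c(|d|-1)_+^2/2T}$. Bounding the density of the last step by its maximum, we get

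$$z_\ell\le\sqrt\ell\,e^{-V_\ell(0)/T}\sum_{i_1,\dots,i_{\ell-1}}\ \prod_{t=1}^{\ell-1}e^{[S_{t,i_t}-c(|i_t-i_{t-1}|-1)_+^2/2]/T},\qquad i_0=0.$$

Raise this to the power $T$, use $(\sum a_i)^T\le\sum a_i^T$, and average. The result is $\overline{z_\ell^T}\le C^\ell$, with $C$ independent of $T$. Hence $p\le(\ln C)/T$, which proves (b).

Finally, $\Lambda(1)=-\hat p$. Increasing $D$ amounts to adding independent disorder, which can only decrease $\overline{\ln\hat z_\ell}$, by conditional Jensen. So $\Lambda(1)$ is non-decreasing in $D$. It is positive for small $D$ by (a), and therefore for all $D>0$. This proves (c).
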